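\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\hd}{\hat\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Friedmann Equation and Nonlinear Stability of de Sitter Space\\
in Higher Derivative Gravity of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The de Sitter solution of a higher derivative gravity theory is usually tested by linearizing the Friedmann equation.
We show that this test, together with one more polynomial computed from the Bianchi I effective Lagrangian, decides exponential stability for the full nonlinear field equations with no symmetry.
The Lagrangian may be any analytic function of the curvature and finitely many of its covariant derivatives, in four or more dimensions, provided that the order of the field equations does not drop at de Sitter space.
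If all characteristic exponents have negative real part, small analytic perturbations exist for all future time and their curvature relaxes exponentially to that of de Sitter space.
If one exponent has positive real part, de Sitter space is unstable.
Two examples show what fails without analyticity or without the condition on the order.
The result is also extended to theories with scalar fields.
\end{abstract}
\maketitle

\section{Introduction}

Inflation can explain the smoothness of our universe only if it erases irregularities that were present at the start.
In Einstein gravity with a positive cosmological constant this is well understood.
Wald treated homogeneous models \cite{Wald}, and Friedrich proved the nonlinear stability of de Sitter space without symmetry \cite{Friedrich}.
His theorem has been extended to higher dimensions and to scalar matter \cite{Anderson,Ringstrom,Leimbacher}.
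Through a conformal transformation, the scalar field results also cover suitable $f(R)$ models.

At high curvature, however, one expects the action to contain general functions of the Riemann tensor and its derivatives.
Dobado and Maroto gave a stability condition for such theories in flat Friedmann-Robertson-Walker (FRW) space \cite{DM}.
Kao, Pen and Zhang derived it from a closed formula for the Friedmann equation, and argued that spatial curvature does not change it during inflation \cite{KPZ}.
Kluske and Schmidt studied flat FRW models of arbitrary order \cite{KS}.
Later work includes anisotropic models \cite{Kao,TT,Do} and linear inhomogeneous perturbations \cite{Faraoni,BCMV,Aguilar}.
There are also formal late time expansions \cite{SS} and local existence theorems \cite{Cotsakis,FHK}.
We know of no nonlinear stability theorem without symmetry for general $f({\rm Riemann})$ theories, or for general theories of order six or higher.

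There are two obstacles to such a theorem.
These theories contain ghosts, so their energy is not positive.
In addition, their equations need not be hyperbolic, even arbitrarily close to de Sitter space.

We will show that neither obstacle matters for analytic data.
We first obtain the Friedmann equation at any order and extract two polynomials from the effective Lagrangian.
For a generic Lagrangian, we then prove that their roots give a necessary and sufficient condition for nonlinear exponential stability.
The proof uses two facts.
General covariance fixes the characteristics of every such theory at de Sitter space.
Exponential expansion leaves only a finite conformal time in which the radius of analyticity can shrink.

The analytic tools are classical.
Long time existence of small analytic solutions of weakly hyperbolic systems was studied by D'Ancona and Spagnolo \cite{DS}, and our weighted norm is of the type introduced by Asano and Caflisch \cite{Asano}.
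Theorems that are local in space and global in time go back, for the Einstein equations, to Ref.~\cite{Ringstrom}.

\section{Friedmann Equation and Stability Condition of Pure Gravity Theories}

Consider the action
\begin{equation}
S=\int d^{n+1}x\,\sqrt{-g}\;{\cal L}(g,{\rm Riem},\nabla{\rm Riem},\dots,\nabla^{l}{\rm Riem}),\qquad n\ge3 ,
\label{action}
\end{equation}
with signature $(-+\dots+)$ and field equations $E^{\mu\nu}\equiv(2/\sqrt{-g})\,\delta S/\delta g_{\mu\nu}=0$.
We assume that de Sitter space with Hubble constant $H_0>0$ is a solution, and that the scalar ${\cal L}$ is real analytic near the de Sitter values of its arguments.
Let $N\ge1$ be the least integer such that $E_{\mu\nu}$ has differential order at most $2N$.
One always has $N\le l+2$.

In Gaussian coordinates, $ds^2=-dt^2+\gamma_{ij}dx^idx^j$, the Bianchi identity $\nabla_\mu E^\mu{}_\nu=0$ reads
\begin{equation}
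\partial_\mu(\sqrt\gamma\,E^\mu{}_\nu)=\tfrac12\sqrt\gamma\,E^{ij}\partial_\nu\gamma_{ij}.
\label{bianchi}
\end{equation}
It shows that $E^0{}_\mu$ does not contain $\partial_t^{2N}\gamma$.
The equations $E^0{}_\mu=0$ are therefore constraints on the Cauchy data $\partial_t^r\gamma$, $0\le r<2N$.

Following the method of Refs.~\cite{KP,KPZ}, we keep the lapse in the Bianchi I metric
\begin{equation}
ds^2=-b(t)^2dt^2+\sum_{i=1}^n a_i(t)^2(dx^i)^2 .
\label{BI}
\end{equation}
For $b=1$ the scalar ${\cal L}$ becomes an effective Lagrangian $L$, which depends on $H_i=\dot a_i/a_i$ and the time derivatives $H_i^{(s)}$.
Define
\begin{equation}
{\cal D}=\frac{d}{dt}+\sum_iH_i,\qquad
\pi_{i,r}=\sum_{s\ge r}(-{\cal D})^{s-r}\frac{\partial L}{\partial H_i^{(s)}} .
\end{equation}
A general lapse replaces $H_i^{(s)}$ by $(b^{-1}d/dt)^{s+1}\ln a_i$.
The variation of this quantity at $b=1$ is $-\sum_{r\le s}(d/dt)^{s-r}(H_i^{(r)}\delta b)$.
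Varying $\int dt\,b\,a_1\cdots a_nL$ with respect to $b$ and $\ln a_i$, and integrating by parts, we obtain
\begin{equation}
E^0{}_0=L-\sum_{i,r}\pi_{i,r}H_i^{(r)},\qquad
E^i{}_i=L-{\cal D}\pi_{i,0}\quad(\text{no sum}).
\label{friedmann}
\end{equation}
The other components vanish by symmetry.
The first formula is the Ostrogradsky energy constraint.
For $n=3$ and an isotropic $L(H,\dot H)$ it is the Friedmann equation of Ref.~\cite{KPZ}.

Now put $H_i=H_0+\theta+\sigma e_i$, where $\sum e_i=0$ and $\sum e_i^2=1$.
At $\theta=\sigma=0$ define
\begin{equation}
L_r=\frac{\partial L}{\partial\theta^{(r)}},\qquad
L_{rs}=\frac{\partial^2L}{\partial\theta^{(r)}\partial\theta^{(s)}},\qquad
M_{rs}=\frac{\partial^2L}{\partial\sigma^{(r)}\partial\sigma^{(s)}} .
\end{equation}
By permutation symmetry, $L$ has no term linear in $\sigma$ and its derivatives, and $M_{rs}$ does not depend on the choice of $e_i$.
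Take $\theta,\sigma\propto e^{\lambda t}$ and write
\begin{equation}
\tl=-\lambda-nH_0,\qquad c=\lambda+\tl=-nH_0,\qquad m^2=\lambda\tl .
\end{equation}
The operator $-{\cal D}$ acts as $c$ on constants and as $\tl$ on perturbations, and its own variation is $-n\theta$.
Hence $\pi_r\equiv\sum_i\pi_{i,r}$ has the background value $\sum_{s\ge r}c^{s-r}L_s$, and
\[
\delta\pi_0=\Big[\sum_{r,s}L_{rs}\tl^r\lambda^s-n\sum_sL_s\frac{c^s-\tl^s}{\lambda}\Big]\theta,\qquad
\delta E^0{}_0=\sum_r(L_r-\pi_r)\lambda^r\theta-H_0\,\delta\pi_0 .
\]
The trace of $\delta E^i{}_j$ follows from Eq.~(\ref{bianchi}), which here is ${\cal D}E^0{}_0=\sum_iH_iE^i{}_i$.
The traceless part follows directly from Eq.~(\ref{friedmann}).
After summing the geometric series we find
\begin{equation}
\delta E^0{}_0=-H_0P_0\,\theta,\qquad
\delta E^i{}_i=\tl\,\Big(\frac1nP_0\,\theta+P_2\,\sigma e_i\Big)\quad(\text{no sum}),
\label{lin}
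\end{equation}
where
\begin{equation}
P_0=\sum_{r,s}L_{rs}\tl^r\lambda^s-n\sum_{s\ge1}L_s\,
\frac{(\lambda+\tl)^{s+1}-\lambda^{s+1}-\tl^{s+1}}{\lambda\tl},\qquad
P_2=\sum_{r,s}M_{rs}\tl^r\lambda^s .
\label{P}
\end{equation}

Both expressions are symmetric polynomials in $\lambda$ and $\tl$, so they are polynomials in $m^2$.
By Eq.~(\ref{lin}) their degrees in $m^2$ are at most $N-1$.
We call the de Sitter solution \emph{nondegenerate} if both degrees equal $N-1$.
This says that linearization does not lower the order of the field equations in either sector.

Nondegeneracy is generic.
Indeed, add $c_0|\nabla^l(R-R_0)|^2+c_2|\nabla^lW|^2$ to ${\cal L}$, where $R_0=n(n+1)H_0^2$ and $W$ is the Weyl tensor.
The background remains a solution.
The coefficients of $(m^2)^{l+1}$ in $P_0$ and $P_2$ change by nonzero multiples of $c_0$ and $c_2$ respectively, so at most one value of each constant must be avoided.

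The solutions $\lambda$ of $P_0P_2=0$ will be called the \emph{exponents}.
For $\lambda=x+iy$ one has
\[
n^2H_0^2\re m^2-(\im m^2)^2=-x(x+nH_0)(n^2H_0^2+4y^2).
\]
All exponents therefore have negative real part exactly when
\begin{equation}
(\im m^2)^2<n^2H_0^2\,\re m^2\qquad\text{for every root $m^2$ of $P_0$ and of $P_2$.}
\label{cond}
\end{equation}
This parabola is familiar from linear theory \cite{KS,Tokareva}.
For an $f({\rm Riemann})$ theory of fourth order, nondegeneracy means $L_{11}M_{11}\ne0$, and the condition becomes
\begin{equation}
m_0^2=\frac{2nL_1+nH_0L_{01}-L_{00}}{L_{11}}>0,\qquad
m_2^2=\frac{nH_0M_{01}-M_{00}}{M_{11}}>0 .
\label{two}
\end{equation}
For $n=3$ the first inequality is the condition of Refs.~\cite{DM,KPZ}.
The second cannot be seen in FRW space.
So far both refer only to linear homogeneous perturbations, and we now remove these two restrictions.

\section{Nonlinear Stability of Pure Gravity Theories}

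From here on we use units in which $H_0=1$, and write a general metric as
\begin{equation}
ds^2=-dt^2+e^{2t}\big(\delta_{ij}+h_{ij}(t,x)\big)dx^idx^j .
\label{gauge}
\end{equation}
The Cauchy data are $\partial_t^rh(0,x)$, $0\le r<2N$.
We call them \emph{$(\rho,\epsilon)$-small} if they satisfy the constraints and extend holomorphically, with modulus at most $\epsilon$, to the complex $\rho$-neighborhood of the real ball $|x|\le1$.
In de Sitter space this Hubble ball is the part of the initial slice that the central observer can ever see.

\medskip
\noindent\textbf{Theorem.}
\emph{Let the de Sitter solution of the theory (\ref{action}) be nondegenerate.}

\emph{(a) Suppose that (\ref{cond}) holds.
Fix any $\rho>0$, and any $\kappa\in(0,1)$ such that $\re\lambda<-\kappa$ for all exponents.
There is an $\epsilon_0>0$ such that all $(\rho,\epsilon)$-small data with $\epsilon\le\epsilon_0$ have an analytic solution (\ref{gauge}) of $E_{\mu\nu}=0$ on $t\ge0$, $|x|\le\rho/12$.
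It is unique among small analytic solutions.
There is an analytic $h_\infty(x)=O(\epsilon)$ such that, for all $r$, $\alpha$ and $p$,}
\begin{equation}
|\partial_t^r\partial_x^\alpha(h-h_\infty)|\le C_{r\alpha}\,\epsilon\,e^{-\kappa t},\qquad
|\nabla^p(R_{\mu\nu\rho\sigma}-g_{\mu\rho}g_{\nu\sigma}+g_{\mu\sigma}g_{\nu\rho})|\le C_p\,\epsilon\,e^{-\kappa t}.
\label{decay}
\end{equation}
\emph{The curvature is measured in an orthonormal frame containing $\partial_t$.}

\emph{(b) With the same hypotheses, let data be given on an analytic manifold $\Sigma$ of any topology.
Suppose that every point is the center of an analytic chart in which they are $(\rho,\epsilon_0)$-small.
Then the solution exists on $[0,\infty)\times\Sigma$, obeys (\ref{decay}) uniformly, and is future causally geodesically complete.}

\emph{(c) If (\ref{cond}) fails, then the conclusion of (a) fails for every $\kappa>0$.
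If some exponent has positive real part, there are arbitrarily small data whose curvature departs from that of de Sitter space by a fixed amount.}
\medskip

Part (b) applies to perturbations of the flat slicing.
It also applies to the closed and open slicings once the scale factor $a$ is large, since in normal coordinates their data are $(\rho,O(a^{-2}))$-small.
This gives a precise nonlinear form to the statement on $k\ne0$ in Ref.~\cite{KPZ}.

We first put the equations in first order form and find their characteristics.
We then bound the linear propagator and solve the nonlinear problem by iteration.

\medskip
\emph{First order form.}
Put $\hd_j=e^{-t}\partial_j$ and $w_{r,\alpha}=\hd^\alpha\partial_t^rh$.
The mixed components $E^i{}_j$ are unchanged by a constant rescaling of $x$.
To evaluate them at time $t_0$, rescale $x$ by $e^{t_0}$.
This shows that they are analytic functions of the $w_{r,\alpha}$ with $r+|\alpha|\le2N$, and have no explicit dependence on $t$ or $x$.
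They vanish when $h$ is the only nonzero argument, because a constant $h$ again describes de Sitter space.

On perturbations independent of $x$, rotation invariance forces the linearized operator to act as a scalar on the trace of $h$ and as a scalar on its traceless part.
For diagonal $h$ we have $\dot h_{ii}=2(\theta+\sigma e_i)$ to first order.
By Eq.~(\ref{lin}), the two scalars are nonzero multiples of $\lambda\tl P_0$ and $\lambda\tl P_2$.
Nondegeneracy thus makes the coefficient of $\partial_t^{2N}h$ invertible.
By the implicit function theorem, $E^i{}_j=0$ is equivalent near the background to
\begin{equation}
\partial_t^{2N}h=\Phi(h,u),\qquad \Phi(h,0)=0 .
\label{normal}
\end{equation}
Here $\Phi$ is holomorphic near the origin, and $u$ is the list of all $w_{r,\alpha}$ with $1\le r+|\alpha|\le2N$ and $r<2N$.

We now treat $h=w_{0,0}$ and the entries of $u$ as independent unknowns.
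Let $1_j$ be the unit multi-index, and for each $\alpha\ne0$ choose one $j$ with $\alpha_j>0$.
The system is
\begin{align}
&\partial_tw_{r,0}=w_{r+1,0}\quad(r<2N-1),\qquad \partial_tw_{2N-1,0}=\Phi,\label{s1}\\
&\partial_tw_{r,\alpha}=-|\alpha|w_{r,\alpha}+\hd_jw_{r+1,\alpha-1_j}\quad(\alpha\ne0,\ r<2N-1),\label{s2}\\
&\partial_tw_{2N-1,1_j}=-w_{2N-1,1_j}+\Phi_h\,w_{0,1_j}+\Phi_u\,\hd_ju .\label{s3}
\end{align}
It follows from Eq.~(\ref{normal}).
Conversely, take a solution for which $Z_{r,\alpha}\equiv w_{r,\alpha}-\hd^\alpha\partial_t^rh$ vanishes initially.
Equation (\ref{s1}) gives $Z_{r,0}=0$, and the other two equations give
\[
\partial_tZ_{r,\alpha}=-|\alpha|Z_{r,\alpha}+\hd_jZ_{r+1,\alpha-1_j},\qquad
\partial_tZ_{2N-1,1_j}=-Z_{2N-1,1_j}+\Phi_hZ_{0,1_j}.
\]
All the $Z$ vanish by induction on $|\alpha|$, so Eq.~(\ref{normal}) holds.

Since $\Phi(h,0)=0$, the system has the form
\begin{equation}
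\partial_th=w_{1,0},\qquad
\partial_tu=Au+e^{-t}B^j\partial_ju+Q(h,u)\,u+e^{-t}Q^j(h,u)\,\partial_ju .
\label{system}
\end{equation}
The matrices $A$ and $B^j$ are constant, while $Q$ and $Q^j$ are holomorphic and vanish at the origin.
The matrix $A$ is block triangular.
Its rows with $\alpha\ne0$ contain only the diagonal entry $-|\alpha|$.
Its block with $\alpha=0$ consists of the companion matrices of $\tl P_0$ and $\tl P_2$.
Every eigenvalue of $A$ is therefore a negative integer or an exponent.
Under the hypotheses of (a) we can fix $\kappa'>\kappa$ such that all eigenvalues have real part less than $-\kappa'$.

\medskip
\emph{Characteristics.}
We claim that for every $\zeta\in\mathbb C^n$, each nonzero eigenvalue $\tau$ of $B(\zeta)=B^j\zeta_j$ satisfies $\tau^2=\zeta\cdot\zeta$.

Let ${\cal S}(\xi)$ be the symbol of order $2N$ of the linearization of $E_{\mu\nu}$ at de Sitter space, taken in an orthonormal frame.
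Gauge invariance and the Bianchi identity give
\begin{equation}
{\cal S}(\xi)\,[\xi_{(\mu}Y_{\nu)}]=0,\qquad \xi^\mu\,({\cal S}(\xi)X)_{\mu\nu}=0 .
\label{ward}
\end{equation}
The isometries fixing a point make ${\cal S}$ covariant under the connected Lorentz group.
These identities are polynomial, so they hold for complex $\xi$ and for the group $SO(n+1,\mathbb C)$.

For $\xi=dt$, every symmetric tensor is the sum of a spatial tensor and a tensor $\xi_{(\mu}Y_{\nu)}$.
Nondegeneracy then says that the kernel of ${\cal S}(dt)$ consists only of the latter.
Every complex $\xi$ with $\xi^\mu\xi_\mu\ne0$ is a complex rotation of a multiple of $dt$, so the same is true for all such $\xi$.

Now let $B(\zeta)v=\tau v$ with $\tau\ne0$ and $v\ne0$.
Put $X=\Phi_u(0,0)v$, which is a spatial symmetric tensor.
Equations (\ref{s1}) and (\ref{s2}) give $v_{r,\alpha}=0$ for $r+|\alpha|<2N$.
Equations (\ref{s2}) and (\ref{s3}) give $v_{r,\alpha}=\tau^{-|\alpha|}\zeta^\alpha X$ for $r+|\alpha|=2N$.
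Thus $X\ne0$, and the relation $X=\Phi_u(0,0)v$ says that $({\cal S}(\xi)X)_{ij}=0$ for $\xi=(\tau,\zeta)$.
Because $\tau\ne0$, the second identity in (\ref{ward}) makes the $0j$ components vanish, and then the $00$ component.
If $\tau^2\ne\zeta\cdot\zeta$, it follows that $X_{\mu\nu}=\xi_{(\mu}Y_{\nu)}$.
But $X_{0\mu}=0$ and $\tau\ne0$ then force $Y=0$.
This contradiction proves the claim.

As a consequence, every eigenvalue of $B(\zeta)$ obeys
\begin{equation}
|\re\tau|\le|\re\zeta| .
\label{speed}
\end{equation}
Otherwise the real part of $\tau^2=\zeta\cdot\zeta$ would also give $|\im\tau|>|\im\zeta|$.
The imaginary part, $\re\tau\,\im\tau=\re\zeta\cdot\im\zeta$, would then violate the Schwarz inequality.

\medskip
\emph{The linear propagator.}
Put $\delta=\rho/6$.
For $0\le s\le t$ let $\ell=e^{-s}-e^{-t}$ be the conformal time between $s$ and $t$.
Let $U(t,s;\zeta)$ solve $\partial_tU=(A+e^{-t}B(\zeta))U$ with $U(s,s;\zeta)=1$.
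It is entire in $\zeta$, and we claim that
\begin{equation}
\|U(t,s;\zeta)\|\le C\,e^{-\kappa'(t-s)}\exp\big[\ell\,(|\re\zeta|+2\delta|\zeta|)\big].
\label{symbol}
\end{equation}
Here and below, $C$ depends only on the theory and on $\rho$, $\kappa$ and $\kappa'$.

For $\zeta\ne0$, bring $B(\zeta/|\zeta|)$ to triangular form by a unitary matrix.
The entries are bounded uniformly in $\zeta$.
Conjugation by a fixed diagonal matrix therefore reduces the norm of the off-diagonal part to at most $\delta$.
By (\ref{speed}), this gives a Hermitian norm, equivalent to the standard one uniformly in $\zeta$, in which
\[
\re\langle B(\zeta)v,v\rangle\le(|\re\zeta|+\delta|\zeta|)\,|v|^2 .
\]
Choose $M$ so that $\|A\|+\kappa'\le\delta M$ in all these norms.
As long as $e^{-t}|\zeta|\ge M$, a solution $v(t)$ satisfies
\[
\frac{d}{dt}\ln|v|\le-\kappa'+e^{-t}(|\re\zeta|+2\delta|\zeta|).
\]
Once $e^{-t}|\zeta|\le M$, switch to a fixed norm in which $\re\langle Av,v\rangle\le-\kappa'|v|^2$.
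During this second stage $\int e^{-t}|\zeta|\,dt\le M$, so the term $B(\zeta)$ contributes only a bounded factor.
The norm is switched at most once, and (\ref{symbol}) follows.

To return to position space we use the Ehrenpreis-Martineau theorem (Ref.~\cite{Hormander}, Theorem 4.5.3).
It states the following.
Let $K_0\subset\mathbb C^n$ be compact and convex, and let $K$ be a compact neighborhood of $K_0$.
If $F$ is entire and $|F(\zeta)|\le\exp\max_{y\in K_0}\re(\zeta\cdot y)$, then $|F(\partial)f(0)|\le C_F\sup_K|f|$ for all polynomials $f$.
The constant can be taken independent of $F$.
To see this, apply the uniform boundedness principle to the functionals $F\mapsto F(\partial)f(0)$ with $\sup_K|f|\le1$, on the Banach space whose unit ball consists of these $F$.

Let $K_0$ and $K$ be the closed complex neighborhoods of the real unit ball with radii $2\delta$ and $3\delta$.
Then $\max_{K_0}\re(\zeta\cdot y)=|\re\zeta|+2\delta|\zeta|$.
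Applying the theorem to the entries of $U(t,s;\zeta/\ell)$, we find that the operator $U(t,s)=U(t,s;\partial)$ satisfies
\begin{equation}
|U(t,s)f(z)|\le C\,e^{-\kappa'(t-s)}\sup_{z+\ell K}|f| .
\label{prop}
\end{equation}
A holomorphic function on a convex domain is a locally uniform limit of polynomials.
Hence $U(t,s)$ extends to such functions, at all $z$ for which $z+\ell K$ lies in the domain.
The extension still obeys (\ref{prop}), commutes with $\partial$, and solves the linear part of Eq.~(\ref{system}).

\medskip
\emph{The nonlinear equation.}
Define
\begin{equation}
d(t,z)=\delta(1+e^{-t})-{\rm dist}(z,e^{-t}K),\qquad \Omega_t=\{z\in\mathbb C^n:\ d(t,z)>0\}.
\end{equation}
The domains $\Omega_t$ are convex and decrease with $t$.
They all contain the ball $|z|<\delta$, and $\Omega_0$ is the $5\delta$-neighborhood of the real unit ball.
Since $e^{-t}K+\ell K=e^{-s}K$,
\begin{equation}
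d(s,z+y)\ge d(t,z)+\delta\ell\qquad\text{for }y\in\ell K .
\label{gain}
\end{equation}
We work in the Banach space of continuous functions $u(t,z)$, holomorphic in $z\in\Omega_t$, with norm
\begin{equation}
\|u\|=\sup_{t\ge0}e^{\kappa t}|u(t)|_t,\qquad
|f|_t=\sup_{z\in\Omega_t}\big(|f|+d(t,z)^{1/2}|\partial f|\big).
\end{equation}
Cauchy's inequality gives $|h(0)|_0+|u(0)|_0\le C\epsilon$ for the data.
Equations (\ref{prop}) and (\ref{gain}) give
\begin{equation}
|U(t,s)f|_t\le C\,e^{-\kappa'(t-s)}|f|_s .
\label{prop2}
\end{equation}

For a given $u$, put $h(t)=h(0)+\int_0^tw_{1,0}\,ds$.
Then $|h(t)|_t\le C(\epsilon+\|u\|)$, because $|f|_t$ does not increase with $t$.
With $u_0$ the prescribed initial value, we seek a fixed point of
\begin{equation}
({\cal T}u)(t)=U(t,0)u_0+\int_0^tU(t,s)\big[Q(h,u)u+e^{-s}Q^j(h,u)\partial_ju\big](s)\,ds .
\end{equation}
Let $\|u\|,\|u'\|\le\eta$, where $\eta\ge\epsilon$ is small, and write $\Delta=\eta\|u-u'\|$.
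Let $f_1$ and $f_2$ be the changes in the two terms of the bracket when $u$ is replaced by $u'$.

The chain rule and $Q(0,0)=0$ give $|f_1(s)|_s\le C\Delta e^{-\kappa s}$.
By (\ref{prop2}) and $\kappa'>\kappa$, the contribution of $f_1$ to $\|{\cal T}u-{\cal T}u'\|$ is at most $C\Delta$.

For the second term we have
\[
|f_2(s,z)|\le C\Delta\,e^{-\kappa s}e^{-s}d(s,z)^{-1/2},\qquad
|\partial f_2(s,z)|\le C\Delta\,e^{-\kappa s}e^{-s}d(s,z)^{-3/2}.
\]
The first bound follows from $Q^j(0,0)=0$.
The second follows from the first by Cauchy's inequality on the ball of radius $d(s,z)/2$ about $z$.
We insert these bounds in (\ref{prop}), use (\ref{gain}), and change variables by $e^{-s}ds=-d\ell$.
With $d=d(t,z)$, the function $G=\int_0^tU(t,s)f_2(s)\,ds$ satisfies
\begin{equation}
|G|\le C\Delta e^{-\kappa t}\!\int_0^1\!\frac{d\ell}{(d+\delta\ell)^{1/2}}\le C\Delta e^{-\kappa t},\qquad
|\partial G|\le C\Delta e^{-\kappa t}\!\int_0^1\!\frac{d\ell}{(d+\delta\ell)^{3/2}}\le C\Delta e^{-\kappa t}d^{-1/2}.
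\end{equation}
The derivative lost in the nonlinear term has thus been recovered, uniformly in time.

We have shown that $\|{\cal T}u-{\cal T}u'\|\le C\eta\|u-u'\|$.
Also $\|{\cal T}0\|\le C_1\epsilon$, with $C_1\ge1$, by (\ref{prop2}).
For small $\epsilon$ the map ${\cal T}$ is a contraction of the ball of radius $\eta=2C_1\epsilon$.
Its fixed point solves Eq.~(\ref{system}) for all $t\ge0$.

Solutions of an analytic first order system that are $C^1$ in $t$ and holomorphic in $z$ are locally determined by their data \cite{Nishida}.
Our solution therefore agrees near each point with the Cauchy-Kovalevskaya solution.
It is analytic in $(t,x)$, real for real data, and unique.

It remains to check the Friedmann and momentum constraints.
Since $E^{ij}=0$, Eq.~(\ref{bianchi}) gives $\partial_t(\sqrt\gamma E^0{}_j)=0$, so $E^0{}_j$ stays zero.
The same equation then gives $\partial_t(\sqrt\gamma E^0{}_0)=0$, so $E^0{}_0$ stays zero too.

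On $|z|<\delta$ we have $|u|\le C\epsilon e^{-\kappa t}$.
Hence $h$ converges at this rate to a holomorphic limit $h_\infty=O(\epsilon)$.
Cauchy's inequality and repeated differentiation of Eq.~(\ref{system}) give the first estimate in (\ref{decay}) on $|x|\le\delta/2$.
In the frame $(\partial_t,\hd_j)$, the tensors in the second estimate are analytic functions of finitely many $w_{r,\alpha}$, and they vanish for constant $h$.
Every $w_{r,\alpha}$ other than $h$ is $O(\epsilon e^{-\kappa t})$.
This proves (a).

\medskip
\emph{The global solution.}
Apply (a) at every point of $\Sigma$.
The local solutions are all in Gaussian form.
On an overlap they have the same Taylor series in $t$ at $t=0$, so they agree by analyticity.
They define one metric on $[0,\infty)\times\Sigma$.

The metric $\gamma(0)$ is complete, because every point has a nearly Euclidean unit ball around it.
For small $\epsilon_0$, Eq.~(\ref{decay}) gives $\partial_t\gamma>0$.
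Along a future directed causal geodesic, with primes denoting affine derivatives, we have
\[
t''=-\tfrac12\,\partial_t\gamma(x',x')\le0,\qquad \gamma(0)(x',x')\le\gamma(t)(x',x')\le t'^2 .
\]
On a bounded affine interval the geodesic therefore stays in a compact subset of the tangent bundle, and it can be continued.
This proves (b).

\medskip
\emph{The converse.}
For the metric (\ref{BI}) with $b=1$, the equations $E^i{}_i=0$ form a regular autonomous system for $y=(H_i-1,\dot H_i,\dots,H_i^{(2N-2)})$.
By Eq.~(\ref{lin}), $E^0{}_0$ has nonzero differential at $y=0$.
Its zero set is thus a smooth hypersurface, and it is invariant by Eq.~(\ref{bianchi}).
The eigenvalues of the linearized flow on this hypersurface are the exponents and $-n$.

Conclusion (a) would imply $|y(t)|\le Ce^{-\kappa t}|y(0)|$ on the hypersurface.
Differentiating at $y=0$ gives the same bound for the linearized flow, and hence (\ref{cond}).

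If an exponent has positive real part, the unstable manifold theorem gives a nonconstant solution with $y\to0$ as $t\to-\infty$.
Its time translates, with $x$ rescaled, have arbitrarily small data.
The products $H_iH_j$, $i\ne j$, are eigenvalues of the curvature operator.
For $n\ge3$ and positive $H_i$, they all equal $1$ only if every $H_i=1$.
One of them therefore differs from $1$ at some time, and every translate that starts earlier reaches the same difference.
This proves (c) and completes the proof of the theorem.

\medskip
\emph{Existence of data.}
The constraints leave free functions.
Let $\Pi=\partial_t^{2N-1}h(0,x)$, with traceless part $\hat\Pi$.
Comparing the highest derivatives in Eq.~(\ref{bianchi}) shows that $E^0{}_0$ contains no derivative of $\Pi$.
It also shows that the coefficient of $\partial_i\Pi$ in $E^0{}_j$ is minus that of $\partial_t^{2N}h$ in $E^i{}_j$.
By Eq.~(\ref{lin}), $E^0{}_0=0$ fixes ${\rm tr}\,\Pi$ algebraically, with no term linear in $\hat\Pi$.
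By rotation invariance, the part of $E^0{}_j$ linear in $\hat\Pi$ is then a nonzero multiple of $\partial_i\hat\Pi_{ij}$.

Write $\hat\Pi=\sum_jX_jT^j$, with constant traceless symmetric matrices such that $T^j_{1k}=\delta_{jk}$.
Let the lower data be $\epsilon$ times arbitrary polynomials.
Then $E^0{}_j=0$ is a Cauchy-Kovalevskaya system for $X$ in the variable $x^1$, and its linear part is scale invariant.
Solving it on a large polydisc, with $X=0$ at $x^1=0$, gives $X=O(\epsilon)$ on any prescribed ball when $\epsilon$ is small.

\medskip
\emph{The role of analyticity.}
Take $n=3$, let $\hat R_{\mu\nu}$ be the traceless Ricci tensor, and consider
\begin{equation}
{\cal L}=R-6+c_0R^2+c_2W^2+c_4\,(\hat R^{\mu\nu}W_{\mu\alpha\nu\beta})^2,\qquad c_0>0,\quad c_2,c_4<0 .
\end{equation}
With $H=1+\theta$ one has $R=6\dot H+12H^2+\sigma^2$, and $W^2=2(\dot\sigma+\sigma)^2$ to second order.
The last term of ${\cal L}$ is of fourth order in the perturbation.
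Equation (\ref{P}) gives
\[
P_0=72c_0m^2-12,\qquad P_2=2+48c_0+4c_2(m^2-2).
\]
Both roots are positive, so the theorem applies.

There are flat FRW solutions arbitrarily close to de Sitter space with $\dot H(0)\ne0$.
To second order about them, the last term of ${\cal L}$ is $4c_4\dot H^2{\cal E}_{ij}{\cal E}^{ij}$, where ${\cal E}$ is the electric Weyl tensor.
For a transverse traceless perturbation the leading terms are ${\cal E}=-\frac14(\ddot h+a^{-2}\nabla^2h)$ and, up to a divergence, $W^2=\frac12(\ddot h-a^{-2}\nabla^2h)^2$.
Each component of $h$ therefore obeys a fourth order equation with principal symbol
\begin{equation}
c_2(\omega^2-p^2)^2+\tfrac12c_4\dot H^2(\omega^2+p^2)^2 ,
\end{equation}
where $\omega$ is the frequency and $p$ the physical wave number.
This equation is strongly elliptic near $t=0$.

Smooth solutions of a strongly elliptic equation with analytic coefficients and zero Dirichlet data on an analytic boundary are analytic up to that boundary \cite{MN}.
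On a spatial torus, take transverse traceless data with $h=\dot h=0$ and with $\ddot h$ smooth but not analytic.
They satisfy the linearized constraints, yet they have no smooth linearized solution on any interval $[0,T)$.
Thus the class covered by the theorem contains theories whose linearized Cauchy problem is ill posed for smooth data, on backgrounds arbitrarily close to de Sitter space.

\medskip
\emph{The role of nondegeneracy.}
Take $n=3$ and ${\cal L}=R-6-\frac19(\hat R_{\mu\nu}\hat R^{\mu\nu})^2$.
Here $N=2$, but the linearized theory is that of Einstein, so $P_0$ and $P_2$ are nonzero constants and (\ref{cond}) holds trivially.
In flat FRW space $L=6\dot H+12H^2-6-\dot H^4$, and Eq.~(\ref{friedmann}) gives
\begin{equation}
4H\dot H^2\ddot H=2(H^2-1)+\dot H^4-4H^2\dot H^3 .
\end{equation}
Start with $\dot H=\epsilon>0$, $\ddot H=0$ and $H^2=(2-\epsilon^4)/(2-4\epsilon^3)>1$.
While $0<\dot H\le1$ and $H\le2$, the right side is at least $2(H(0)^2-1)-16\dot H^3$.
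Hence $\dot H$ stays above a positive constant, and the solution reaches $H=2$ or $\dot H=1$ in finite time.
This happens however small $\epsilon$ is, so nondegeneracy cannot be dropped.

\section{Nonlinear Stability for Scalar-Gravity Theory}

Let ${\cal L}$ also depend analytically on scalar fields $\phi_I$ and finitely many of their covariant derivatives.
Suppose that de Sitter space with constant $\phi_I$ is a solution.
The lapse acts on $\dot\phi_I$ as it does on $H_i$.
The Friedmann equation and the scalar equations therefore follow from
\begin{equation}
E^0{}_0=L-\sum_{i,r}\pi_{i,r}H_i^{(r)}-\sum_{I,r}p_{I,r}\phi_I^{(r+1)},\qquad
E_I=\frac{\partial L}{\partial\phi_I}-{\cal D}p_{I,0},\qquad
p_{I,r}=\sum_{s\ge r}(-{\cal D})^{s-r}\frac{\partial L}{\partial\phi_I^{(s+1)}} .
\label{scalar}
\end{equation}

The fields may now have different orders.
Assign an integer weight $N\ge1$ to the metric and integer weights $0\le N_I\le N$ to the scalars.
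We require that the order of each equation in each field be at most the sum of the two weights.
The scalars do not mix with the shear, so $P_2$ is still given by Eq.~(\ref{P}).
In place of $P_0$ we use the determinant ${\cal P}_0(\lambda)$ of the linear map $(\theta,\delta\phi_I)\mapsto(\delta E^0{}_0,\delta E_I)$.
We call the solution nondegenerate if, as polynomials in $\lambda$, $P_2$ has degree $2N-2$ and ${\cal P}_0$ has degree $2N-2+2\sum_IN_I$.
The exponents are now the roots of ${\cal P}_0P_2$.

\emph{If the solution is nondegenerate and all exponents have negative real part, then (a) and (b) hold, and $\delta\phi_I$ and its derivatives are $O(\epsilon e^{-\kappa t})$.
If it is nondegenerate and an exponent has positive real part, it is unstable.}
Here the data include $\partial_t^r\delta\phi_I$ for $r<N+N_I$.
The constraints include $\partial_t^rE_I=0$ for $r<N-N_I$.

To prove this, replace $E_I=0$ by $(\partial_t+1)^{N-N_I}E_I=0$.
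The added constraints make the two equations equivalent.
Every equation now has order at most $2N$ in $h$ and at most $N+N_I$ in $\phi_I$.
The Bianchi identity acquires terms proportional to $E_I\partial_\nu\phi_I$.
These are of second order about the background, and they vanish when $E_I=0$.
The relation between $\delta E^0{}_0$ and the trace of $\delta E^i{}_j$ is therefore unchanged, and so is the propagation of the constraints.

It follows that the isotropic evolution equations have a determinant proportional to
\[
\lambda\tl\,{\cal P}_0(\lambda)\prod_I(\lambda+1)^{N-N_I}.
\]
By nondegeneracy this has the full degree $2N+\sum_I(N+N_I)$.
We can thus solve for $\partial_t^{2N}h$ and $\partial_t^{N+N_I}\phi_I$.
Apply the reduction (\ref{s1})--(\ref{s3}) to each field with its own order, and include $\delta\phi_I$ itself in $u$.
The result is again Eq.~(\ref{system}), and every eigenvalue of $A$ is again an exponent or a negative integer.

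For the characteristics, let ${\cal S}(\xi)$ be the matrix of symbols of the original equations, each block taken at the sum of its two weights.
It is Lorentz covariant.
It obeys (\ref{ward}), because gauge transformations do not move constant scalars.
At $\xi=dt$ its kernel is pure gauge.
The extra time derivatives only multiply its rows by powers of $\tau$, so the proof of (\ref{speed}) applies as before.
The propagator bound and the iteration use nothing else, and (a) and (b) follow.

For the instability, take a nonconstant solution on the unstable manifold of the Bianchi I evolution equations.
As $t\to-\infty$ we have $E_I\to0$, which together with $(\partial_t+1)^{N-N_I}E_I=0$ forces $E_I=0$.
Then $a_1\cdots a_nE^0{}_0$ is constant and tends to zero, so it vanishes.
The time translates of this solution satisfy all the field equations and have arbitrarily small data.
Their curvature or their scalar fields depart from the background by a fixed amount.

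As an example, take ${\cal L}=F(\phi,{\rm Riem})-\frac12(\nabla\phi)^2$, where $F$ may include the Gauss-Bonnet coupling considered in Ref.~\cite{KPZ}.
The weights are $N=2$ and $N_\phi=1$.
Write $L_{\phi r}=\partial^2L/\partial\phi\,\partial\theta^{(r)}$.
Equation (\ref{scalar}) gives
\begin{equation}
-{\cal P}_0=(m^2+L_{\phi\phi})\,P_0(m^2)-\big(L_{\phi0}^2-nL_{\phi0}L_{\phi1}+m^2L_{\phi1}^2\big),
\end{equation}
where $P_0$ is computed at fixed $\phi$.
The solution is nondegenerate when $L_{11}M_{11}\ne0$.
It is then nonlinearly stable if $m_2^2>0$ and both roots of this quadratic lie inside the parabola (\ref{cond}).

\section{Conclusions}

We have shown that the effective Lagrangian method controls the full nonlinear dynamics near de Sitter space.
For a nondegenerate theory of any order, in any dimension $n+1\ge4$, exponential stability under small analytic perturbations is equivalent to the condition (\ref{cond}).
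For $f({\rm Riemann})$ gravity this adds one inequality, the second in Eq.~(\ref{two}), to the isotropic test of Refs.~\cite{DM,KPZ}.
The perturbation needs no symmetry, and for a given observer it has to be small only in a neighborhood of one Hubble ball.

The signs of the kinetic terms do not enter the condition, so ghosts and complex masses are allowed.
Growth of the Newtonian gauge potentials has been reported in fourth and sixth order gravity \cite{Aguilar}.
This is consistent with our result.
Passing from Gaussian to Newtonian gauge multiplies the shear of a mode by $a^2$, so those potentials can grow while the curvature perturbation decays.
For quadratic gravity this gauge dependence was noted at the linear level in Ref.~\cite{IT}.

The result is classical, and $\epsilon_0$ depends on the couplings and on the radius of analyticity.
When the leading exponents lie on the imaginary axis, we have excluded exponential stability but have not decided whether a slower decay occurs.
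Degenerate theories, and smooth data in those theories that are hyperbolic, require a separate analysis.

\end{document}
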